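\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools,mathrsfs}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\Exp}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\sR}{\mathscr{R}}
\newcommand{\sV}{\mathscr{V}}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Short proofs of Lieb's inequality and related results]{Short proofs of Lieb's inequality and related results on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biswas and Lierl extended Lieb's inequality to metric measure Dirichlet spaces by means of a hitting time estimate, which they derived from Green function bounds and a second moment argument. We show that it suffices to look at the process at one fixed time. The resulting proof takes a few lines, uses only volume doubling and the near-diagonal heat kernel lower bound, and treats transient and recurrent spaces alike. We also give short proofs of their two uniqueness theorems for semilinear inequalities and, with a necessary correction to the constant, of their local Faber-Krahn inequality.
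\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This note revisits three results of Biswas and Lierl \cite{BL} on metric measure spaces: (a) a generalization of Lieb's inequality, (b) uniqueness of non-negative supersolutions, and (c) a local Faber-Krahn inequality. Our main purpose is a short proof of (a) at full strength. No lemma of \cite{BL} is used.

Lieb \cite{L83} proved that a domain $\Omega\subset\mathbb R^d$ with principal Dirichlet eigenvalue $\lambda$ fills all but a fraction $\eps$ of some ball of radius $c(\eps,d)\lambda^{-1/2}$. A short proof through a Hardy inequality is due to Davies \cite[Theorem~1.5.11]{D89}; see also Frank and Larson \cite{FL}. It relies on straight lines and does not locate the ball. Georgiev and Mukherjee \cite{GM} showed that the ball can be centered at a maximum of the eigenfunction, and Rachh and Steinerberger \cite{RS} allowed a potential. Both papers combine a hitting estimate with an isocapacitary inequality. Biswas \cite{B17} treated the fractional Laplacian with the L\'evy system formula. On metric measure spaces the theorem is \cite[Theorem~3.2]{BL}. Its proof rests on \cite[Lemmas~2.1--2.4]{BL}, which involve a Harnack inequality for the Green function, bounds for its truncations, a regularized second moment computation and a passage to the limit. That argument needs transience, and a class of recurrent spaces is handled separately in \cite[Lemma~2.5]{BL}.

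All of this can be replaced by the inclusion
\[
\{X_T\notin\Omega\}\subset\{\uppercase{T}\ge\tau_\Omega\},
\]
where $\tau_\Omega$ is the exit time. The probability of the smaller event is an integral of the heat kernel over $\Omega^c$, so the near-diagonal lower bound estimates it at once. The complete proof consists of Lemma~\ref{L2.1} and the proof of Theorem~\ref{T3.1}. The ingredients are not new. The inclusion was used in the proof of \cite[Theorem~1.1]{B17} for a different purpose, namely to bound the distance from a maximum to the boundary. Evaluating the Feynman-Kac formula at a maximum goes back to \cite{S14,RS}, and our use of the Cauchy-Schwarz inequality is adapted from \cite{BL}. What we add is that these steps alone prove the theorem.

The second result concerns the inequality $-\Delta u\ge Vf(u)$, in the whole space or outside a compact set. On manifolds it has been studied through Green function estimates; see Grigor'yan, Sun and Verbitsky \cite{GSV}, whose criteria are finer than those considered here. We obtain \cite[Theorems~4.1 and 4.3]{BL}, under weaker hypotheses, by integrating Lemma~\ref{L2.1} in time. For exterior domains we follow the strategy of Armstrong and Sirakov \cite{AS}, which sets an upper bound for the infimum of $u$ on annuli against a lower bound of fundamental solution type.

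The third result originates with Lierl and Steinerberger \cite{LS}. The proofs in \cite{LS,BL} cover the space by balls and sum off-diagonal heat kernel bounds. We stop the process once instead, and need only an on-diagonal bound. When the two volume growth exponents differ, the constant in \cite[Theorem~5.1]{BL} cannot be independent of the domain, as it is stated to be. We prove the inequality with the dependence made explicit (Corollary~\ref{C5.1} and Remark~\ref{R5.1}).

Section~\ref{S2} fixes the setting and proves the hitting estimate. Lieb's inequality is proved in Section~\ref{S3}, the uniqueness theorems in Section~\ref{S4}, and the local Faber-Krahn inequality in Section~\ref{S5}.

\section{Preliminaries and a hitting estimate}\label{S2}

\subsection{Dirichlet forms and heat kernel bounds}

Let $(\cX,d)$ be a locally compact separable metric space with relatively compact balls, and let $\mu$ be a Radon measure with full support. Let $(\cE,\cF)$ be a regular Dirichlet form on $L^2(\cX,\mu)$, strongly local except in Section~\ref{S5}. Its Hunt process $X$ is started outside a properly exceptional set $\cN$; in particular $\mu(\cN)=0$. Functions vanish at the cemetery point. For an open set $D$, we write $\tau_D$ for the exit time from $D$ and $\cF^0(D)$ for the closure in $\cF$ of $\cF\cap C_0(D)$, where $C_0$ means continuous with compact support.

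Put $\sV(x,r)=\mu(B(x,r))$. The volume doubling and reverse doubling conditions are, for $0<r\le R$,
\begin{align}
\sV(y,R)&\lesssim \Big(\frac{R+d(x,y)}{r}\Big)^{\alpha_2}\sV(x,r),\tag{VD}\label{VD}\\
\sV(x,R)&\gtrsim \Big(\frac Rr\Big)^{\alpha_1}\sV(x,r),\tag{RVD}\label{RVD}
\end{align}
with $\alpha_1,\alpha_2>0$. Let $F$ be an increasing bijection of $(0,\infty)$, with inverse $\sR$, such that
\begin{equation}\label{F}
(R/r)^{\beta'}\lesssim F(R)/F(r)\lesssim (R/r)^{\beta},\qquad 0<r\le R,
\end{equation}
for some $\beta\ge\beta'>1$.

The standing hypotheses of \cite{BL} are \eqref{VD}, \eqref{RVD}, the elliptic Harnack inequality, and the estimate $\Exp_x\tau_{B(x,r)}\simeq F(r)$. Given the first two, the last two together are equivalent \cite[Theorem~3.14]{GH14} to the existence of a H\"older continuous symmetric heat kernel satisfying, for all $t>0$,
\begin{align}
p_t(x,y)&\le \frac{C}{\sV(x,\sR(t))}\exp\Big(-\frac t2\,\Phi\Big(c\,\frac{d(x,y)}{t}\Big)\Big),\tag{UE}\label{UE}\\
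p_t(x,y)&\ge \frac{c'}{\sV(x,\sR(t))}\qquad\text{if } d(x,y)\le\eta\,\sR(t).\tag{NLE}\label{NLE}
\end{align}
Here $\eta\in(0,1)$ and $\Phi(s)=\sup_{r>0}\{s/r-1/F(r)\}$. This is also the starting point of \cite{BL}, whose theorem is formulated in terms of $\eta$. We assume \eqref{VD}, \eqref{RVD}, \eqref{UE} and \eqref{NLE} through Section~\ref{S4}, although Lemma~\ref{L2.1} and Theorem~\ref{T3.1} use only \eqref{VD} and \eqref{NLE}.

For $x\notin\cN$ we write
\[
P_tf(x)=\Exp_xf(X_t)=\int p_t(x,y)f(y)\,d\mu(y).
\]
By symmetry, $\int P_tf\,d\mu\le\int f\,d\mu$ for $f\ge0$. Since there is a density, the process almost surely spends no time in a given null set.

\subsection{Eigensolutions}

Let $\Omega\subset\cX$ be a domain and $\tau=\tau_\Omega$. As in \cite{BL}, the equation
\[
\cE(u,\phi)+(Vu,\phi)=0,\qquad \phi\in\cF^0(\Omega),
\]
is understood through the Feynman-Kac formula. Thus a \emph{solution} is a function $u\in L^2(\Omega)$, extended by zero, such that
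\begin{equation}\label{FK}
u(x)=\Exp_x\Big[e^{-\int_0^tV(X_s)\,ds}\,u(X_t)\,\Ind_{\{t<\tau\}}\Big],\qquad x\in\Omega\setminus\cN,\ t>0.
\end{equation}
The case $V=-\lambda$ is that of a Dirichlet eigenfunction.

\subsection{The hitting estimate}

\begin{lemma}\label{L2.1}
There is a constant $c_1\in(0,1]$ such that, for every ball $B=B(o,r)$ and $T=F(2r/\eta)$,
\begin{equation}\label{E2.3}
p_t(x,y)\ge\frac{c_1}{\mu(B)},\qquad x,y\in B,\quad T\le t\le2T.
\end{equation}
In particular, for $x\in B\setminus\cN$ and every Borel set $E\subset B$,
\begin{equation}\label{E2.4}
\Prob_x(X\text{ visits }E\text{ by time }T)\ge\Prob_x(X_T\in E)\ge c_1\frac{\mu(E)}{\mu(B)}.
\end{equation}
\end{lemma}

\begin{proof}
Since $d(x,y)<2r\le\eta\sR(t)$, the bound \eqref{NLE} applies. We have $\sR(t)\simeq r$ by \eqref{F}, so $\sV(x,\sR(t))\lesssim\mu(B)$ by \eqref{VD}. This proves \eqref{E2.3}. Integrating it over $y\in E$ gives \eqref{E2.4}.
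\end{proof}

\begin{remark}
Inequality \eqref{E2.4} contains the volume bounds of \cite[Lemmas~2.4 and 2.5]{BL}. The first of those lemmas also states an energy bound. We do not need it, but its second moment proof requires no regularization. Let $G_T=\int_0^Tp_t\,dt$, let $o\notin\cN$, and let $\nu$ be the normalized restriction of $\mu$ to a compact set $K\subset B$ of positive measure. The function $G_T(o,\cdot)$ is positive and a.e.\ finite on $B$. Put
\[
Z=\int_0^T\frac{\Ind_K(X_s)}{\mu(K)\,G_T(o,X_s)}\,ds.
\]
Then $\Exp_oZ=1$, and the Markov property gives $\Exp_oZ^2\le2\iint \frac{G_T(x,y)}{G_T(o,y)}\,d\nu(x)\,d\nu(y)$. The energy bound follows from $\Prob_o(Z>0)\ge1/\Exp_oZ^2$.
\end{remark}

\section{Lieb's inequality}\label{S3}

Our main theorem is \cite[Theorem~3.2]{BL}, with an explicit $\kappa$ and without the assumption $\cN=\emptyset$ in the last assertion.

\begin{theorem}\label{T3.1}
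Let $u\ne0$ be a solution, and suppose that $\Theta=\|V^-\|_{L^\infty(\Omega)}\in(0,\infty)$. Given $\eps\in(0,1)$, put $\kappa=c_1\eps/2$ and $r=\frac\eta2\sR(\kappa/\Theta)$. Then there is a point $o\in\Omega$ such that
\[
\mu(\Omega\cap B(o,r))\ge(1-\eps)\,\mu(B(o,r)).
\]
If $u\in C(\overline\Omega)$, this inequality holds at every maximizer $o$ of $|u|$.
\end{theorem}

\begin{proof}
Let $T=\kappa/\Theta=F(2r/\eta)$ and $\theta(o)=\mu(B(o,r)\setminus\Omega)/\mu(B(o,r))$. Apply the Cauchy-Schwarz inequality to \eqref{FK}, and then \eqref{E2.4} with $E=B(o,r)\setminus\Omega$. For any $o$ and any $x\in B(o,r)\cap\Omega\setminus\cN$ we get
\begin{equation}\label{E3.1}
u(x)^2\le e^{2\kappa}\,\Prob_x(X_T\in\Omega)\,P_T(u^2)(x)\le e^{2\kappa}\big(1-c_1\theta(o)\big)\,P_T(u^2)(x).
\end{equation}
Since $\int P_T(u^2)\,d\mu\le\int u^2\,d\mu<\infty$, the inequality $P_T(u^2)>u^2$ cannot hold a.e.\ on $\{u\ne0\}$. So some $o\in\Omega\setminus\cN$ has $u(o)\ne0$ and $P_T(u^2)(o)\le u(o)^2$, and we take $x=o$ in \eqref{E3.1}. If instead $u\in C(\overline\Omega)$ and $o$ is a maximizer, we use $P_T(u^2)\le\|u\|_\infty^2$ and let $x\to o$ in $\Omega\setminus\cN$. In either case $1\le e^{2\kappa}(1-c_1\theta(o))$. Hence
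\[
c_1\theta(o)\le1-e^{-2\kappa}\le2\kappa=c_1\eps.\qedhere
\]
\end{proof}

\begin{remark}
There is also a version that needs no solution. Let $r>0$, $T=F(2r/\eta)$ and $f\in\cF^0(\Omega)$. The spectral theorem, the inequality $2f(x)f(y)\le f(x)^2+f(y)^2$ and \eqref{E2.4} give
\[
T\,\cE(f,f)\ge(f-P_Tf,f)\ge\int_\Omega f^2\,(1-P_T\Ind_\Omega)\,d\mu\ge c_1\int_\Omega f^2\,\theta\,d\mu.
\]
So the bottom of the Dirichlet spectrum of $\Omega$ is at least $c_1\inf_\Omega\theta/F(2r/\eta)$. This is the analogue of the Euclidean bound in \cite{D89,FL}.
\end{remark}

To treat singular potentials, put
\[
W=V^-\Ind_\Omega,\qquad k(t)=\sup_{x\notin\cN}\int_0^tP_sW(x)\,ds.
\]
The next lemma is Khasminskii's classical argument; see \cite{Si82,LS}. It uses only the Markov property.

\begin{lemma}\label{L3.1}
If $u$ is a solution and $k(t)\le1/4$, then
\[
u(x)^2\le\big(\Prob_x(t<\tau)+4k(t)\big)\,P_t(u^2)(x),\qquad x\in\Omega\setminus\cN.
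\]
\end{lemma}

\begin{proof}
Let $A=\int_0^tW(X_s)\,ds$. Write $A^n/n!$ as an integral over $0<s_1<\dots<s_n<t$. Applying the Markov property at $s_{n-1},\dots,s_1$ in turn gives $\Exp_xA^n/n!\le k(t)^n$. Hence
\[
\Exp_x[e^{2A}-1]\le\sum_{n\ge1}(2k(t))^n\le4k(t).
\]
By \eqref{FK} and the Cauchy-Schwarz inequality, $u(x)^2\le\Exp_x[e^{2A}\Ind_{\{t<\tau\}}]\,P_t(u^2)(x)$. The lemma follows.
\end{proof}

We can now recover \cite[Theorem~3.3]{BL}.

\begin{theorem}\label{T3.2}
Suppose that $F(r)=r^\beta$ and $\sV(x,r)\simeq r^\alpha$. Let $p>\max\{1,\alpha/\beta\}$ and $\varrho=1-\frac{\alpha}{\beta p}$. For each $\eps\in(0,1)$ there is $\kappa>0$, independent of $\Omega$, $V$ and $u$, with the following property. If $u\neq0$ is a solution and $0<\|V^-\|_{L^p(\Omega)}<\infty$, then both conclusions of Theorem~\ref{T3.1} hold with
\[
r=\kappa\,\|V^-\|_{L^p(\Omega)}^{-1/(\beta\varrho)}.
\]
\end{theorem}

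\begin{proof}
By H\"older's inequality and \eqref{UE}, $(P_sW)^p\le P_s(W^p)\lesssim s^{-\alpha/\beta}\|W\|_p^p$. Thus $k(T)\le C\|W\|_pT^\varrho$. Choose $T$ so that $4C\|W\|_pT^\varrho=c_1\eps$. Then $r=\frac\eta2T^{1/\beta}$ has the stated form. Lemma~\ref{L3.1} and \eqref{E2.4} replace \eqref{E3.1} by
\[
u(x)^2\le\big(1-c_1\theta(o)+c_1\eps\big)\,P_T(u^2)(x).
\]
Choosing $o$ and $x$ as before gives $\theta(o)\le\eps$.
\end{proof}

\section{Uniqueness of non-negative supersolutions}\label{S4}

Let $D$ be open and let $g\ge0$ be continuous on $D$. For $u\in\cF_{\rm loc}\cap C(\cX)$, the inequality $-\Delta u\ge g$ in $D$ means that
\[
\cE(u,\psi)\ge(g,\psi)\qquad\text{for all }0\le\psi\in\cF\cap C_0(D).
\]
Put $G^Dg(x)=\Exp_x\int_0^{\tau_D}g(X_s)\,ds$. We include a proof of the usual comparison principle.

\begin{lemma}\label{L4.1}
If $u\ge0$ and $-\Delta u\ge g$ in $D$, then $u\ge G^Dg$ a.e.\ in $D$.
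\end{lemma}

\begin{proof}
Let $U\Subset D$ be open, $\lambda>0$, and $\cE_\lambda=\cE+\lambda(\cdot,\cdot)$. We use two standard facts \cite[Section~4.4]{FOT}. First, the function $w(x)=\Exp_x\int_0^{\tau_U}e^{-\lambda s}g(X_s)\,ds$ lies in $\cF^0(U)$ and satisfies $\cE_\lambda(w,\psi)=(g,\psi)$ for $\psi\in\cF^0(U)$. Second, $\cF^0(U)$ consists of the elements of $\cF$ whose quasi-continuous version vanishes quasi-everywhere off $U$.

Choose $0\le v\in\cF$ equal to $u$ near $\overline U$. Then $\cE_\lambda(v,\psi)\ge(g,\psi)$ for $0\le\psi\in\cF\cap C_0(U)$. This extends to all $0\le\psi\in\cF^0(U)$, because $\psi_n\to\psi$ in $\cF$ implies $\psi_n^+\to\psi$ weakly in $\cF$. The function $\psi=(w-v)^+$ belongs to $\cF^0(U)$, since $0\le\psi\le w$. Therefore
\[
\cE_\lambda(\psi,\psi)\le\cE_\lambda(w-v,\psi)\le0,
\]
so $w\le u$ a.e.\ in $U$. Let $\lambda\downarrow0$ and $U\uparrow D$, noting that $\tau_U\uparrow\tau_D$ by continuity of the paths.
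\end{proof}

The following result contains \cite[Theorem~4.1]{BL}, where transience and a second growth condition are also assumed.

\begin{theorem}\label{T4.1}
Let $p\ge1$. If $p>1$, assume that
\[
\liminf_{r\to\infty}\frac{\sV(o,r)}{F(r)^{p/(p-1)}}=0
\]
for some $o\in\cX$. If $u\ge0$ and $-\Delta u\ge u^p$ in $\cX$, then $u=0$.
\end{theorem}

\begin{proof}
Let $B=B(o,r)$, $T=F(2r/\eta)$ and $I(r)=\int_Bu^p\,d\mu$. By Lemma~\ref{L4.1} and \eqref{E2.3},
\[
u\ge\int_T^{2T}P_s(u^p)\,ds\ge\frac{c_1T\,I(r)}{\mu(B)}\qquad\text{a.e.\ in }B.
\]
Suppose $u\ne0$, so that $0<I(r)<\infty$ for large $r$. Raising to the power $p$ and integrating over $B$ gives
\[
I(r)^{p-1}F(r)^p\lesssim\sV(o,r)^{p-1}.
\]
For $p=1$ this contradicts $F(r)\to\infty$. For $p>1$ it contradicts the hypothesis, since $I$ is non-decreasing.
\end{proof}

We turn to exterior domains. Let $K$ be compact, $o\in K$, and let $\Omega=\cX\setminus K$ be connected. Let $V$ be continuous and positive. Let $f:[0,\infty)\to[0,\infty)$ be continuous and non-decreasing, with $f(0)=0$ and $\liminf_{t\downarrow0}f(t)/t^p>0$ for some $p\ge1$. Then
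\begin{equation}\label{E4.1}
f(t)\gtrsim\min\{t,1\}^p,\qquad t\ge0.
\end{equation}
As in \cite{BL}, we assume that the Green function is finite off the diagonal. By \eqref{NLE} and \eqref{VD}, this implies
\begin{equation}\label{E4.2}
\int_1^\infty\frac{ds}{\sV(o,\sR(s))}<\infty.
\end{equation}
Put
\[
\gamma(r)=\frac{F(r)}{\sV(o,r)},\qquad A_r=B(o,2r)\setminus B(o,r/4).
\]
The integral in \eqref{E4.2} is at least $(F(r)-1)/\sV(o,r)$, so $\gamma(r)$ is bounded for large $r$. Fix a ball $B_0=B(o,r_0)\supset K$, and let $h(x)=\Prob_x(X\text{ visits }K)$. The operator $G^\Omega$ has a kernel $G^\Omega(x,y)$, which is symmetric a.e.

\begin{lemma}\label{L4.2}
The following hold.
\begin{itemize}
\item[(a)] If $B$ is any ball of radius $r$ and $T=F(2r/\eta)$, then for a.e.\ $x,y\in B\cap\Omega$,
\[
G^\Omega(x,y)\ge T\Big(\frac{c_1}{\mu(B)}-\frac{C\,h(x)}{\sV(y,d(y,K))}\Big).
\]
\item[(b)] $h(x)\to0$ as $d(o,x)\to\infty$, $x\notin\cN$.
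\end{itemize}
\end{lemma}

\begin{proof}
Testing the supremum that defines $\Phi$ at $\sR(t)$ gives $t\Phi(cd/t)\ge cd/\sR(t)-1$. Hence \eqref{UE} and \eqref{VD} imply
\begin{equation}\label{E4.3}
p_t(x,y)\lesssim\frac1{\sV\big(x,\max\{\sR(t),d(x,y)\}\big)}.
\end{equation}
By the strong Markov property, the process killed at $\tau$ has density
\[
p_t(x,y)-\Exp_x\big[p_{t-\tau}(X_\tau,y);\ \tau<t,\ X_\tau\in K\big].
\]
By \eqref{E4.3} and symmetry, the expectation is at most $Ch(x)/\sV(y,d(y,K))$. Integrating over $t\in[T,2T]$ and using \eqref{E2.3} proves (a).

For (b), \eqref{E2.3} shows that $G^{\cX}\Ind_{B_0}$ is bounded below by a positive constant on $B_0\setminus\cN$. For $d(o,x)\ge2r_0$, the strong Markov property, \eqref{E4.3} and \eqref{VD} then give
\[
h(x)\lesssim G^{\cX}\Ind_{B_0}(x)\lesssim\int_0^\infty\frac{ds}{\sV\big(o,\max\{\sR(s),d(o,x)\}\big)},
\]
with constants depending on $B_0$. The right side tends to zero by \eqref{RVD}, \eqref{E4.2} and dominated convergence.
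\end{proof}

\begin{theorem}\label{T4.2}
Under these assumptions, suppose that
\begin{equation}\label{E4.4}
\limsup_{r\to\infty}\ \gamma(r)^p\int_{A_r}V\,d\mu=\infty.
\end{equation}
If $u\ge0$ and $-\Delta u\ge Vf(u)$ in $\Omega$, then $u=0$ in $\Omega$.
\end{theorem}

\begin{proof}
Put $g=Vf(u)$. By Lemma~\ref{L4.1}, $u\ge G^\Omega g$ a.e.\ in $\Omega$.

Suppose that $u(x_0)=0$ for some $x_0\in\Omega$, and let $B=B(x_0,\delta)$. As $\delta\to0$ we have $\mu(B)\to0$ by \eqref{RVD}, while $\sV(y,d(y,K))$ stays bounded below for $y\in B$. For small $\delta$, Lemma~\ref{L4.2}(a) therefore gives $u\ge c\int_Bg\,d\mu$ a.e.\ on $B$ with $c>0$. By continuity this holds at $x_0$, so $g$ and hence $u$ vanish on $B$. Since $\Omega$ is connected, either $u=0$ or $u>0$ throughout $\Omega$. Assume the latter.

Let $r\ge8r_0$ and $B=B(o,2r)$. For $y\in A_r$ we have $d(y,K)\ge r/8$, so $\sV(y,d(y,K))\gtrsim\mu(B)$. By both parts of Lemma~\ref{L4.2}, there is $R_0\ge r_0$, independent of $r$, such that
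\begin{equation}\label{E4.5}
G^\Omega(x,y)=G^\Omega(y,x)\gtrsim\gamma(r)\qquad\text{for a.e.\ }x\in B\setminus B(o,R_0),\ y\in A_r.
\end{equation}
Fix a ball $E$ disjoint from $B(o,R_0)$. Take $r$ so large that $E\cup A_r\subset B\setminus B(o,R_0)$, and such that $J=\int_{A_r}V\,d\mu>0$. Put $m=\min\{1,\essinf_{A_r}u\}$. From now on constants may depend on $u$ and $E$, but not on $r$.

By \eqref{E4.5}, $u\gtrsim\gamma(r)\int_Eg\,d\mu$ a.e.\ on $A_r$. Since $\gamma$ is bounded, $m\gtrsim\gamma(r)$. By \eqref{E4.5} and \eqref{E4.1}, $u\gtrsim\gamma(r)m^pJ$ a.e.\ on $E\cup A_r$. Since $u$ is bounded on $E$, it follows that $m\gtrsim\gamma(r)m^pJ$. Hence
\[
1\gtrsim\gamma(r)\,m^{p-1}J\gtrsim\gamma(r)^pJ,
\]
which contradicts \eqref{E4.4}.
\end{proof}

\begin{remark}
Theorem~\ref{T4.2} contains \cite[Theorem~4.3]{BL}. The hypothesis there implies that $\gamma(r)^{p-1}\Phi_{1/4}(r)\to\infty$, where
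\[
\Phi_{1/4}(r)=\gamma(r)\inf_{x\in\overline{B(o,r)}\setminus B(o,r/2)}\int_{B(x,r/4)}V\,d\mu.
\]
The space is unbounded by \eqref{RVD}, so we may take $r=\frac32d(o,x)\to\infty$. Then $x$ is admissible in the infimum and $B(x,r/4)\subset A_r$, which gives \eqref{E4.4}.
\end{remark}

\section{The local Faber-Krahn inequality}\label{S5}

In this section $(\cE,\cF)$ may be non-local. We assume only \eqref{VD}, that $F(r)\simeq r^\beta$ with $0<\beta<\alpha_2$, and that for $x\notin\cN$ the process has a transition density and satisfies
\begin{equation}\label{E5.1}
\Exp_x\tau_{B(x,r)}\simeq F(r),\qquad p_t(x,y)\lesssim\frac1{\sV(x,\sR(t))}.
\end{equation}
These conditions follow from the hypotheses of \cite[Theorem~5.1]{BL}. We normalize the Lorentz norm by
\[
\|f\|_{L^{q,1}(E)}=\int_0^\infty\mu\big(E\cap\{|f|>\lambda\}\big)^{1/q}\,d\lambda.
\]
For a bounded domain $\Omega$ and $o\in\Omega\setminus\cN$, the median exit time is
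\[
T(o)=\inf\{t>0:\Prob_o(\tau\le t)\ge1/2\}.
\]
It is positive by right continuity of the paths, and $T(o)\le2\Exp_o\tau<\infty$. Also $\Prob_o(\tau>T(o))\le1/2$.

\begin{theorem}\label{T5.1}
Let $\Omega$ be a bounded domain, $V$ bounded, and $u\ne0$ a solution. Suppose that $o\in\Omega\setminus\cN$ satisfies $|u(o)|\ge\frac34\|u\|_\infty$. Put $T=T(o)$ and $R=\sR(T)$. Then there is a ball $B$ of radius $R$ such that
\[
\|V^-\|_{L^{q,1}(\Omega\cap B)}\ge c\,\frac{\mu(B)^{1/q}}{T}\qquad\text{for all }q\in[\alpha_2/\beta,\infty).
\]
The constant $c>0$ depends only on the constants in the assumptions of this section.
\end{theorem}

\begin{proof}
By Lemma~\ref{L3.1}, either $k(T)>1/4$ or $\frac9{16}\le\frac12+4k(T)$. In both cases $k(T)\ge1/64$. Put
\[
U(x)=\int_0^\infty e^{-s/T}P_sW(x)\,ds,\qquad M=\sup_{x\notin\cN}U(x).
\]
Then $M\ge1/(64e)$, and $M<\infty$ because $W$ is bounded.

Let $x\notin\cN$ and $B=B(x,R)$. We use a standard survival estimate (cf.\ \cite{Ba98}). By \eqref{E5.1}, $\Exp_x\tau_B\ge aT$ and $\Exp_z\tau_B\le bT$ for $z\in B\setminus\cN$, with structural constants $a,b>0$. The Markov property gives
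\[
aT\le aT/2+bT\,\Prob_x(\tau_B>aT/2).
\]
Thus $\Exp_xe^{-\tau_B/T}\le1-\delta$, where $\delta=\frac a{2b}(1-e^{-a/2})$. Stopping at $\tau_B$, we obtain
\[
U(x)\le\int_0^\infty e^{-s/T}P_s(W\Ind_B)(x)\,ds+(1-\delta)M.
\]
Choose $x$ with $U(x)\ge(1-\delta/2)M$. Then
\begin{equation}\label{E5.2}
T\int_0^\infty e^{-s}P_{sT}(W\Ind_B)(x)\,ds\ge\delta M/2\gtrsim1.
\end{equation}

Let $\nu=\alpha_2/\beta>1$. For a Borel set $E\subset B$, put $\omega=\mu(E)/\mu(B)\le1$. By \eqref{E5.1} and \eqref{VD}, $P_{sT}\Ind_E(x)\le\min\{1,C\omega(1+s^{-\nu})\}$. Hence
\[
\int_0^\infty e^{-s}P_{sT}\Ind_E(x)\,ds\le\omega^{1/\nu}+C\omega\int_{\omega^{1/\nu}}^\infty(e^{-s}+s^{-\nu})\,ds\lesssim\omega^{1/\nu}\le\omega^{1/q}.
\]
Take $E=B\cap\{W>\lambda\}$ and integrate over $\lambda>0$. Together with \eqref{E5.2}, this gives
\[
1\lesssim T\mu(B)^{-1/q}\,\|W\|_{L^{q,1}(B)}.\qedhere
\]
\end{proof}

\begin{corollary}\label{C5.1}
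Assume in addition \eqref{RVD}, $\inf_x\sV(x,1)>0$ and $\alpha_1-\alpha_2+\beta>0$. Then the ball of Theorem~\ref{T5.1} satisfies
\[
\|V^-\|_{L^{q,1}(\Omega\cap B)}\gtrsim\min\{1,R^{\alpha_1-\alpha_2}\},\qquad q=\frac{\alpha_1}{\alpha_1-\alpha_2+\beta}.
\]
\end{corollary}

\begin{proof}
Necessarily $\alpha_1\le\alpha_2$, so $1/q=1-(\alpha_2-\beta)/\alpha_1\le\beta/\alpha_2$ and Theorem~\ref{T5.1} applies. Recall that $T\simeq R^\beta$. If $R\le1$, then $\mu(B)\gtrsim R^{\alpha_2}$ and $\mu(B)^{1/q}/T\gtrsim R^{\alpha_2/q-\beta}\ge1$. If $R\ge1$, then $\mu(B)\gtrsim R^{\alpha_1}$ and $\mu(B)^{1/q}/T\gtrsim R^{\alpha_1/q-\beta}=R^{\alpha_1-\alpha_2}$.
\end{proof}

\begin{remark}\label{R5.1}
For $\alpha_1=\alpha_2$, Corollary~\ref{C5.1} gives \cite[Theorem~5.1]{BL} as stated. For $\alpha_1<\alpha_2$, since $R\lesssim\operatorname{diam}\Omega$, it gives that theorem with a constant depending also on an upper bound for $\operatorname{diam}\Omega$. The proof in \cite{BL} uses such a bound too, although the statement omits it.

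This dependence cannot be removed. On $\mathbb R^3\times S^1$ we have Gaussian heat kernel bounds and $\sV(x,r)\simeq\min\{r^4,r^3\}$. Thus $\alpha_1=3$, $\alpha_2=4$, $\beta=2$ and $q=3$. On $\Omega=\{|x|<L\}\times S^1$, the function $u=\sin(\pi|x|/L)/|x|$ is a solution for $V=-\pi^2/L^2$. Yet $\|V^-\|_{L^{3,1}(\Omega)}\simeq L^{-1}\to0$ as $L\to\infty$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AS} S. N. Armstrong and B. Sirakov, A new approach to Liouville theorems for elliptic inequalities, arXiv:1103.1237.

\bibitem{Ba98} M. T. Barlow, Diffusions on fractals, in: Lecture Notes in Math. 1690, Springer, 1998, 1--121.

\bibitem{B17} A. Biswas, Location of maximizers of eigenfunctions of fractional Schr\"odinger's equation, Math. Phys. Anal. Geom. 20 (2017); arXiv:1707.08392.

\bibitem{BL} A. Biswas and J. Lierl, Faber-Krahn type inequalities and uniqueness of positive solutions on metric measure spaces, arXiv:1810.11577. Statements and numbering refer to the 2018 preprint.

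\bibitem{D89} E. B. Davies, Heat kernels and spectral theory, Cambridge University Press, 1989.

\bibitem{FL} R. L. Frank and S. Larson, Two consequences of Davies's Hardy inequality, arXiv:2011.11830.

\bibitem{FOT} M. Fukushima, Y. Oshima and M. Takeda, Dirichlet forms and symmetric Markov processes, 2nd ed., De Gruyter, 2011.

\bibitem{GM} B. Georgiev and M. Mukherjee, Nodal geometry, heat diffusion and Brownian motion, Anal. PDE 11 (2018), 133--148.

\bibitem{GH14} A. Grigor'yan and J. Hu, Heat kernels and Green functions on metric measure spaces, Canad. J. Math. 66 (2014), 641--699.

\bibitem{GSV} A. Grigor'yan, Y. Sun and I. Verbitsky, Superlinear elliptic inequalities on manifolds, arXiv:1810.03055.

\bibitem{L83} E. H. Lieb, On the lowest eigenvalue of the Laplacian for the intersection of two domains, Invent. Math. 74 (1983), 441--448.

\bibitem{LS} J. Lierl and S. Steinerberger, A local Faber-Krahn inequality and applications to Schr\"odinger equations, Comm. Partial Differential Equations 43 (2018), 66--81.

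\bibitem{RS} M. Rachh and S. Steinerberger, On the location of maxima of solutions of Schr\"odinger's equation, Comm. Pure Appl. Math. 71 (2018); arXiv:1608.06604.

\bibitem{Si82} B. Simon, Schr\"odinger semigroups, Bull. Amer. Math. Soc. (N.S.) 7 (1982), 447--526.

\bibitem{S14} S. Steinerberger, Lower bounds on nodal sets of eigenfunctions via the heat flow, Comm. Partial Differential Equations 39 (2014), 2240--2261.

\end{thebibliography}

\end{document}
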